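\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
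\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\thetable}{\Roman{table}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Cohomogeneity One Manifolds up to Dimension Eleven]{Classification of Cohomogeneity One Manifolds up to Dimension Eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact simply connected cohomogeneity one manifolds were classified up to dimension 7 by Hoelscher. We classify the primitive nonreducible actions up to dimension 11, and describe all other actions in this range as homogeneous bundles whose fibers come from the resulting list. In dimension 8 we tabulate the nonprimitive actions as well. When both singular orbits have codimension two, we obtain the classification in every dimension.
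\end{abstract}

\maketitle

\section*{Introduction}

An action of a compact Lie group has cohomogeneity one if its orbit space is one dimensional. These actions are a standard source of Einstein metrics, of metrics with special holonomy and, since the work of Grove and Ziller \cite{GZ}, of metrics with nonnegative sectional curvature. One would therefore like to have a list of them. Dimensions 3 and 4 were treated in \cite{Ne} and \cite{Pa}, and Hoelscher \cite{Ho} classified the compact simply connected case in dimensions 5, 6 and 7. His theorem has been carried over to topological manifolds and Alexandrov spaces \cite{GGZ1,GGZ2}, but to our knowledge not to dimension 8. The known results in higher dimensions restrict the group, the topology or the isotropy representation. Gambioli \cite{Ga} and Kuroki \cite{Ku} treat $\SU(3)$ actions in dimension 8, Alekseevsky--Podest\`a \cite{AP} and Frank \cite{Fr} assume positive Euler characteristic, and further special classes appear in \cite{He} and \cite{DK}. In this paper we reach dimension 11 without such restrictions.

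We first fix some terminology. A cohomogeneity one action of a compact connected group $G$ on a compact simply connected manifold $M$ is determined by its \emph{group diagram}
$$G\ \supset\ K^-,K^+\ \supset\ H,$$
where $H$ is a principal isotropy group and $K^\pm$ are the singular isotropy groups. Two actions are \emph{equivalent} if their effective versions agree up to a diffeomorphism and an isomorphism of the groups. If a normal subgroup $G'\subset G$ has the same orbits as $G$, the $G$ action is a \emph{normal extension} of the $G'$ action. It is \emph{nonreducible} if this happens only for $G'=G$. The normal extensions of an action can be read off from its diagrams \cite[\S1]{Ho}. Finally, an action is \emph{primitive} if none of its diagrams has both $K^-$ and $K^+$ inside a proper closed connected subgroup of $G$.

\begin{main}\label{A}
Let a compact connected group $G$ act nonreducibly and with cohomogeneity one on a compact simply connected manifold $M$ of dimension $n\le 11$. If the action is primitive, it is equivalent to one of the following \emph{models}:
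\begin{enumerate}
\item[i.] an isometric action on a sphere or on a complex or quaternionic projective space,
\item[ii.] the $\SO(k+1)$ action on the Grassmannian $\SO(k+2)/\SO(2)\SO(k)$, or the $\SO(2)\SO(k+1)$ action on a Brieskorn variety $B^{2k+1}_d$, where $k=4$ or $5$,
\item[iii.] an action from Table \ref{series} or Table \ref{conn}.
\end{enumerate}
If the action is not primitive, then $M=G\times_L(F/\Gamma)$. Here $L$ is a proper closed connected subgroup with $G/L$ simply connected, $F$ is simply connected of dimension at most $9$, a finite cover $\hat L$ of $L$ acts on $F$ by a normal extension of a model, and $\Gamma=\ker(\hat L\to L)$ acts freely on $F$.
\end{main}

Conversely, every tabulated diagram defines a simply connected manifold, and a bundle $G\times_L(F/\Gamma)$ as above is simply connected exactly when the boundary map $\pi_2(G/L)\to\pi_1(L)\to\Gamma$ is onto. The bases $G/L$ have dimension at most 9, and such homogeneous spaces are classified \cite{Kl}. For the actions of type (i), see \cite{Ko}.

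\begin{rem*}
The tables use the following notation. The identity component of $X$ is $X_0$, and $T$ is the standard maximal torus of $G$. We write $T^\epsilon$ for $S^1$ if $\epsilon=1$ and for the trivial group if $\epsilon=0$. Circles in $T$ are named by their exponents, so that $(a,b,c;m)=\set{(\diag(z^a,z^b,z^c),z^m)}\subset\SU(3)\times S^3$.

In $\SU(3)$, $U_{st}$ is the block $\SU(2)$ in the coordinates $s,t$. In $\Sp(2)$, the root subgroups $V_1,V_2,V_+,V_-$ meet $T$ in $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. In $\SU(3)\times S^3$ we put $\hat U_{12}=\set{(\diag(g,1),g)}$, $\hat U_{23}=\set{(\diag(1,g),g)}$ and $\hat T=\set{(\diag(zw,\bar zw,\bar w^2),z)}$.

The letter $R$ denotes the principal three dimensional subgroup, and $S=R\cap T$. Thus $R=\Delta S^3$ in $(S^3)^r$. In $\SU(3)$, $R=\rho(S^3)\cong\SO(3)$ with $\rho(z)=\diag(z^2,1,\bar z^2)$. In $\Sp(2)$, $R$ is the irreducible $S^3$ with $S=(3,1)$. In $\SU(3)\times S^3$ it is $\hat R=\set{(\rho(g),g)}$.

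As in \cite{Ho}, the lists are not free of repetitions, and special parameters may give actions of a simpler type. In particular $\cB$ and $\cC$ contain some nonprimitive diagrams. The entries of Table \ref{conn} are primitive, except for the two starred ones, which are needed only as fibers.
\end{rem*}

\begin{table}[ht]\small
\begin{tabular}{|c|p{13.6cm}|}
\hline
$\cA$ & $G=(S^3)^r\times T^\epsilon$, \ $r\ge1$, \ $n=3r+\epsilon+1$, \ $K^\pm=K^\pm_0\cdot H$, \ $H=\langle h_-,h_+\rangle$,\\
& $K^-_0=\set{(e^{ip_1\theta},\dots,e^{ip_r\theta},e^{i\theta})}$, \ $K^+_0=\set{(e^{jq_1\theta},\dots,e^{jq_r\theta},1)}$, without the last entries if $\epsilon=0$.\\
& $h_-\in K^-_0$ is the point $\theta=\pi/2$ and $h_+\in K^+_0$ is the point $\theta=2\pi/m$.\\
& The pairs $(p_t,q_t)$ of positive integers are distinct, all $p_t$ are odd, $\gcd(q_1,\dots,q_r)=1$, and $\gcd(p_1,\dots,p_r)=1$ if $\epsilon=0$.\\
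& Either $m\in\set{1,2}$, or $m=4$, $\epsilon=0$ and all $q_t$ are odd.\\
\hline
$\cB$ & $G=G_1\times T^\epsilon\ \supset\ K^-,\ R\cdot H\ \supset\ H$, \ $n=\dim G$,\\
& $G_1=(S^3)^r$, $\SU(3)$, $\Sp(2)$ or $\SU(3)\times S^3$,\\
& $K^-\subset T$ a 2-torus, \ $H\subset K^-\cap (S\cdot Z(G))$, \ $H_0=S$.\\
\hline
$\cC$ & $G=G_1\times T^\epsilon\ \supset\ K^-,\ R\cdot H\ \supset\ H$, \ $n=\dim G+1$, \ $G_1=(S^3)^r$ or $\Sp(2)$,\\
& $K^-\subset T$ a circle, \ $H\subset K^-\cap (S\cdot Z(G))$ finite, \ $H\cap R=1$.\\
\hline
\end{tabular}
\smallskip
\caption{Models with a singular orbit of codimension two. In $\cB$ and $\cC$ the projection $K^-\to T^\epsilon$ must be onto with connected kernel.}\label{series}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $G$ & $(P_-,P_+)$ & $H$\\
\hline\hline
7 & $\SU(3)$ & $(U_{12},U_{23})$ & $T$\\
\hline
8 & $\SU(3)$ & $(U_{12},U_{23})$ & $(1,0,-1)$, $(1,-1,0)$, $(1,-2,1)^*$\\
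8 & $\SU(3)$ & $(U_{12},R)$, $(U_{13},R)$ & $(1,0,-1)$\\
\hline
9 & $\SU(3)$ & $(U_{12},U_{23})$ & $1^*$\\
9 & $\Sp(2)$ & $(V_1,V_+)$, $(V_-,V_+)$ & $T$\\
9 & $(S^3)^3$ & $(\Delta S^3\times1,\,1\times\Delta S^3)$ & $(1,1,1)$\\
\hline
10 & $(S^3)^3$ & $(\Delta S^3\times1,\,1\times\Delta S^3)$ & $1$\\
10 & $\Sp(2)$ & $(V_1,V_+)$ & $(1,0)$, $(0,1)$, $(2,1)$\\
10 & $\Sp(2)$ & $(V_1,R)$ & $(3,1)$\\
10 & $\SU(3)\times S^3$ & $(U_{23},\hat U_{12})$ & $\hat T$\\
\hline
11 & $\Sp(2)$ & $(V_1,R)$, $(V_+,R)$ & $1$\\
11 & $\SU(3)\times S^3$ & $(U_{23},\hat U_{12})$ & $(1,-1,0;1)$\\
11 & $\SU(3)\times S^3$ & $(U_{23},\hat U_{12})$ & $(m+1,1-m,-2;m)$, $m\ne-3$\\
11 & $\SU(3)\times S^3$ & $(\hat U_{23},\hat U_{12})$, $(\hat U_{12},\hat R)$ & $(2,0,-2;1)$\\
11 & $\SU(3)\times S^3$ & $(U_{12},\hat R)$, $(U_{13},\hat R)$ & $(2,0,-2;1)$\\
\hline
\end{tabular}
\smallskip
\caption{Models with connected isotropy groups $K^\pm=P_\pm\cdot H$.}\label{conn}
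\end{table}

The construction of \cite{GZ} applies when both singular orbits have codimension two. For this class we can remove the bound on the dimension.

\begin{main}\label{B}
Let $M$ be a compact simply connected cohomogeneity one manifold of any dimension whose singular orbits both have codimension two. The action is primitive if and only if it is equivalent to the linear action of $S^1$ on $S^2$, the linear action of $T^2$ on $S^3$, or a member of the series $\cA$. In general $M=G\times_L(F/\Gamma)$ as in Proposition \ref{bundle}, where the action on $F$ is equivalent to one of these.
\end{main}

In particular, such a primitive action exists in dimension $n\ge4$ exactly when $3\nmid n$. For $r=1$, $\epsilon=1$ and for $r=2$, $\epsilon=0$, the series $\cA$ gives Hoelscher's families $P^5$, $Q^5_B$ and $P^7_A$, $P^7_B$, $P^7_C$.

In dimension 8 we also write out the bundles, which gives the exact analogue of the main theorem of \cite{Ho}.

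\begin{main}\label{C}
Up to equivalence, a nonreducible cohomogeneity one action of a compact connected group on a compact simply connected $8$-manifold is an isometric action on a symmetric space, a product action, or an action from Table \ref{series}, \ref{conn} or \ref{eight}.
\end{main}

\begin{table}[ht]\small
\begin{tabular}{|c|p{13.6cm}|}
\hline
$N^8_A$ & $(G,H_0)=((S^3)^2\times S^1,\,1)$, \ $((S^3)^2\times T^2,\,(p,q,0,0))$ with $pq\neq0$, \ or $(\SU(3)\times T^2,\,\SU(2))$.\\
& $K^\pm_0/H_0=\exp\R v_\pm$ and $H/H_0=\langle\exp v_-,\exp v_+\rangle$. Here $0\ne v_\pm\in\Lambda\otimes\Q$, $\Lambda=\ker\exp$ is the lattice of a maximal torus of $N(H_0)/H_0$, and $\Lambda\cap(\Z v_-+\Z v_+)$ maps onto $\pi_1(G/H_0)$.\\
\hline
$N^8_B$ & $(S^3)^2\times S^1\ \supset\ \set{(z^p,z^q,z)},\ (S^3\times1\times1)\cdot\Z_m\ \supset\ \Z_m$\\
\hline
$N^8_C$ & $((S^3)^2\times S^1)\times_LF$, where $L=\set{(g,z^b,z)}$ or $\set{(g,g,z)}$ acts on $F^5$ by an action equivalent to a member of $\cA$\\
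\hline
$N^8_D$ & $\SU(3)\times S^1\ \supset\ T^2\times S^1,\ \U(2)\times1\ \supset\ T^2\times1$\\
\hline
$N^8_E$ & $\Sp(2)\times S^1\ \supset\ \Sp(1)\U(1)\times S^1,\ \Sp(1)^2\times1\ \supset\ \Sp(1)\U(1)\times1$\\
\hline
$N^8_F$ & $G=(S^3)^3$, \ $N=T$, \ $\psi=z_1^{a_1}z_2^{a_2}z_3^{a_3}$. Each $K^\pm$ is $N$, or $S^3_t\cdot H$ for a factor $S^3_t$ with $|a_t|\le1$.\\
\hline
$N^8_G$ & $(S^3)^3\ \supset\ \Delta S^3\times S^1,\ \Delta S^1\times S^3\ \supset\ \Delta S^1\times S^1$\\
\hline
$N^8_H$ & $G=\SU(3)$, \ $N=T$, \ $\psi(\diag(z,\bar z,1))=z^a$. Each $K^\pm$ is $N$, or $U_{12}\cdot H$ with $|a|\le1$.\\
\hline
$N^8_I$ & $\SU(3)\ \supset\ \SO(3),\ \SO(3)\ \supset\ \SO(2)$\\
\hline
$N^8_J$ & $\SU(3)\times_{\U(2)}F$, where $\U(2)$ acts on $F=S^4$ or $\CP^2$ by the $\SO(3)$ action in $\cA$\\
\hline
$N^8_K$ & $\Sp(2)\times_{\Sp(1)^2}F$, where one factor of $\Sp(1)^2$ acts trivially and the other acts by any of the cohomogeneity one $S^3$ actions on simply connected 4-manifolds \cite[\S1]{Ho}\\
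\hline
$N^8_L$ & $\SO(5)\ \supset\ \SO(3)\SO(2),\ \SO(3)\SO(2)\ \supset\ \SO(3)\times\Z_m$\\
\hline
$N^8_M$ & $\SO(5)\ \supset\ \SO(4),\ \SO(4)\ \supset\ \SO(3)$\\
\hline
$N^8_N$ & $\SU(4)\ \supset\ \U(3),\ \U(3)\ \supset\ \SU(3)\cdot\Z_m$\\
\hline
$N^8_O$ & $\Sp(2)\times S^3\ \supset\ \Sp(1)^2\times S^1,\ \Sp(2)\times\Z_m\ \supset\ \Sp(1)^2\times\Z_m$\\
\hline
$N^8_P$ & $G=\SU(3)\times S^3$, \ $N=\U(2)\times S^1$, \ $\psi(A,z)=(\det A)^az^b$. Each $K^\pm$ is $N$, or $S^3\cdot H$ with $|b|\le1$, or $\SU(3)\cdot H$ with $|a|=1$.\\
\hline
\end{tabular}
\smallskip
\caption{The remaining actions in dimension 8. In $N^8_F$, $N^8_H$ and $N^8_P$, $H=\ker\psi$ for a nontrivial character $\psi$ of $N$, and $H$ must be connected unless $K^-$ or $K^+$ equals $N$.}\label{eight}
\end{table}

Some entries are not new. Besides those of dimension at most 7, the $\SU(3)$ actions in dimension 8 are in \cite{Ga,Ku}, and the primitive actions of simple groups with positive Euler characteristic are covered by \cite{Fr}. We do not use these results. In dimensions 9, 10 and 11 we leave the nonprimitive actions in the form of Theorem \ref{A} and do not tabulate them. Nor do we classify all actions in all dimensions. We show instead that the number of primitive actions with $K^\pm\cong S^3$ and $H=1$ is not bounded by any polynomial in the dimension.

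Section \ref{prelim} contains background material and the reduction to primitive actions. Theorems \ref{B}, \ref{A} and \ref{C} are proved in Sections \ref{codim2}, \ref{eleven} and \ref{dim8}, respectively. Section \ref{higher} concerns higher dimensions.

\section{Cohomogeneity one manifolds}\label{prelim}

Throughout, $G$ is compact and connected. Unless stated otherwise, $M$ is compact, simply connected and of dimension $n$. The normalizer and centralizer of $X$ in $G$ are $N(X)$ and $Z(X)$.

\subsection{Basic structure}
We use the following facts from \cite[\S1]{Ho}; see also \cite{GWZ}.

The quotients $K^\pm/H$ are spheres $S^{l_\pm}$ with $l_\pm\ge1$, on which $K^\pm$ act linearly. Any diagram with this property defines a cohomogeneity one manifold. Two diagrams give equivariantly diffeomorphic manifolds exactly when they are related by switching $K^\pm$, by conjugating all groups, and by conjugating one of $K^\pm$ by an element of $N(H)_0=H_0\cdot Z(H)_0$.

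The ineffective kernel is the largest normal subgroup of $G$ inside $H$. We usually assume that it is finite and that $G=G_{ss}\times T^k$, with $G_{ss}$ simply connected. The action is then nonreducible if and only if $H_0\subset G_{ss}$ and $H_0$ projects onto no simple factor. If a normal subgroup $G'$ has the same orbits as $G$, its diagram is obtained by intersecting all groups with $G'$.

A diagram $G_1\times G_2\supset K_1^-\times J,\,K_1^+\times J\supset H_1\times J$ with $J\ne G_2$ describes a \emph{product action}, with second factor $G_2/J$. A diagram $G_1\times G_2\supset G_1\times H_2,\,H_1\times G_2\supset H_1\times H_2$ describes a \emph{sum action}, which is linear on a sphere. An action with a fixed point is equivalent to an isometric action on a rank one symmetric space.

\subsection{The fundamental group}
Put $H_\pm=H\cap K^\pm_0$. Let $\tilde H$ and $\tilde K^\pm$ be the preimages of $H$ and $K^\pm$ in the universal cover of $G$, and put $\tilde H_\pm=\tilde H\cap(\tilde K^\pm)_0$. Since $\pi_1(G/H)=\tilde H/\tilde H_0$, the van Kampen theorem of \cite[\S1]{Ho} and its corollaries read as follows.

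\begin{lem}\label{pi1}
For any diagram with $l_\pm\ge1$ we have $\pi_1(M)=\tilde H/\tilde H_-\tilde H_+$. If $l_+\ge2$, then $\pi_1(M)=\pi_1(G/K^-)$. If $M$ is simply connected, then $H=H_-H_+$; moreover $K^-$ is connected if $l_+\ge2$, and $K^\pm$ and $H$ are all connected if $l_\pm\ge2$.
\end{lem}

\subsection{Primitivity}
By Lemma \ref{pi1}, a subgroup containing both $K^\pm_0$ contains both $K^\pm$. Hence the action is primitive if and only if
\begin{equation}\label{prim}
K^-_0\text{ and }aK^+_0a^{-1}\text{ generate a dense subgroup of }G\text{ for every }a\in N(H)_0.
\end{equation}
This condition is unchanged by finite covers of $G$, and it passes to the effective version of the action.

\begin{prop}\label{bundle}
We have $M=G\times_L(F/\Gamma)$, where $L\subset G$ is closed and connected, $G/L$ and $F$ are simply connected, a finite cover $\hat L$ of $L$ acts primitively on $F$ with the same $l_\pm$, and $\Gamma=\ker(\hat L\to L)$ acts freely on $F$. Conversely, such a bundle is simply connected if and only if $\pi_2(G/L)\to\Gamma$ is onto.
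\end{prop}

\begin{proof}
Among the closed subgroups generated by $K^-_0$ and $aK^+_0a^{-1}$, with $a\in N(H)_0$, choose one of least dimension and call it $L$. We may take $a=1$. Then $K^\pm\subset L$ and $M=G\times_LM_L$, where $M_L$ has diagram $L\supset K^-,K^+\supset H$; see \cite[\S1]{Ho}.

Since $H=H_-H_+$, Lemma \ref{pi1} shows that the orbit map $\pi_1(L)\to\pi_1(M_L)$ is onto. It kills the images of $\pi_1(K^\pm_0)$, because $K^\pm_0$ have fixed points. These images generate a subgroup of finite index, because $K^\pm_0$ generate the torus $L/[L,L]$. So $\Gamma=\pi_1(M_L)$ is finite. The cover $\hat L$ defined by the kernel of $\pi_1(L)\to\Gamma$ acts on the universal cover $F$ of $M_L$, and $\ker(\hat L\to L)$ acts as the deck group.

Let $\hat K^\pm$ and $\hat H$ be the isotropy groups of the lifted action. The group $\hat K^\pm_0$ covers $K^\pm_0$ and acts on the same normal sphere. Hence $\hat H\cap \hat K^\pm_0$ maps onto $H_\pm$, and $\hat H$ maps onto $H$. Thus $N(\hat H)_0$ maps into $N(H)_0$, and the minimality of $L$ gives \eqref{prim} for $F$. The other assertions follow from the exact sequence $\pi_2(G/L)\to\Gamma\to\pi_1(M)\to\pi_1(G/L)\to1$.
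\end{proof}

As $G/L$ is simply connected, $L$ projects onto $T^k$. So \emph{the projections of $K^\pm_0$ generate $T^k$}.

\subsection{Slice groups}
Let $J_\pm\subset H$ be the kernel of the action of $K^\pm$ on $S^{l_\pm}$. The connected groups acting effectively and transitively on spheres are
$$\SO(m),\ \SU(m),\ \U(m),\ \Sp(m),\ \Sp(m)\U(1),\ \Sp(m)\Sp(1),\ \G_2,\ \Spin(7),\ \Spin(9),$$
with their usual representations \cite{Be}. If $l_\pm\ge2$, let $P_\pm$ be the product of those simple normal subgroups of $K^\pm_0$ which are transitive on $S^{l_\pm}$. This group is simple unless it acts as $\SO(4)$ on $S^3$. If $l_\pm=1$, let $P_\pm$ be a circle which is normal in $K^\pm$ and transitive on $S^1$. It is obtained from a $K^\pm$-invariant rational complement to $H_0$ in the center of $K^\pm_0$.

We call $P_\pm$ the \emph{slice groups}. In all cases $P_\pm$ is normal in $K^\pm=P_\pm H$, and $K^\pm_0=P_\pm H_0$. Since $P_\pm$ is connected and $P_\pm\cap J_\pm$ is finite, $P_\pm$ commutes with $J_\pm$. The next lemma is from \cite{GWZ}.

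\begin{lem}\label{kernels}
If the action is primitive, then $J_-\cap J_+$ is finite. If in addition $\dim P_\pm\le3$, then $H_0$ is a torus of dimension at most $2$.
\end{lem}

\begin{proof}
The group $J_-\cap J_+$ is normalized by $H$ and centralized by $P_\pm$. It is therefore normal in $G$ and acts trivially on $M$. If $\dim P_\pm\le3$, then $K^\pm_0$ acts as $\SO(2)$, $\SO(3)$, $\SU(2)$ or $\U(2)$, so $\dim H/J_\pm\le1$.
\end{proof}

If $\dim P_\pm=3$, the requirement that $K^\pm/H$ be a sphere is the following \emph{sphere condition}: either $P_\pm\cap H$ is a circle, or $P_\pm\cong S^3$ and $P_\pm\cap H=1$.

\subsection{Some Lie groups}
We need the proper connected subgroups of codimension at most 7 in the simple groups. Up to covers and automorphisms they are as follows \cite{Dy}.
\begin{equation}\label{list}
\begin{array}{ll}
S^3:\ 1,\ S^1 & \G_2:\ \SU(3)\\
\SU(3):\ S^1,\ T,\ U_{12},\ R,\ \U(2) & \SU(4):\ \SU(3),\ \U(3),\ \Sp(2)\\
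\Sp(2):\ V_1,\ V_+,\ R,\ \U(2),\ \Sp(1)\U(1),\ \Sp(1)^2\qquad & \Spin(7):\ \G_2,\ \Spin(6)\\
& \Spin(8):\ \Spin(7)
\end{array}
\end{equation}
In $\SU(3)$ and $\Sp(2)$ the subgroup $R$ is maximal among connected subgroups. In $\Sp(2)$ so is $\U(2)=V_+T$, and $V_+$ is conjugate to $\Delta\Sp(1)\subset\Sp(1)^2$.

\begin{lem}\label{position}
Let $G$ be $\SU(3)$ or $\Sp(2)$, let $H'\subset T$ be a possibly trivial torus, and let $P$ be a three dimensional simple subgroup normalized by $H'$. Then either $P$ is $Z(H')$-conjugate to a root subgroup of $T$, or $P$ is principal and contains $H'$. Two conjugate three dimensional simple subgroups which contain $H'$ are $Z(H')$-conjugate.
\end{lem}

\begin{proof}
If $P$ is principal, then $N(P)_0=P$. Otherwise $N(P)$ has rank two, so $H'$ lies in a maximal torus of $G$ normalizing $P$. This torus is conjugate to $T$ inside $Z(H')$. For the last claim we may assume that $H'$ is a circle. The conjugating element can be chosen to normalize $H'$, and after multiplying by a Weyl element of $P$ it centralizes $H'$.
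\end{proof}

\section{Classification in Codimension Two}\label{codim2}

In this section $l_-=l_+=1$ and $n$ is arbitrary. The main step is to show that a primitive action has no simple factor of rank greater than one.

\subsection{Graded Lie algebras}
Let $\fg=\fg_0\oplus\fg_1\oplus\fg_2\oplus\fg_3$ be a compact Lie algebra graded by $\Z_2\times\Z_2$, where $0$ is the neutral element. Each $(\fg_0\oplus\fg_i,\fg_0)$ with $i\ne0$ is a symmetric pair. So the maximal abelian subspaces of $\fg_i$ are conjugate under $\exp\ad\fg_0$; see \cite{Hel} for this and for restricted roots. The next lemma is a form of the Cayley transform argument of Kostant and Sugiura \cite{Su}, which Matsuki \cite{Ma} extended to commuting involutions. We include a proof.

\begin{lem}\label{cayley}
There is a subalgebra $\fs\subset\fg$, all of whose simple ideals are isomorphic to $\fsu(2)$, which contains a maximal abelian subspace of $\fg_1$ and a maximal abelian subspace of $\fg_2$.
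\end{lem}

\begin{proof}
We use induction on $\dim\fg$. The center is graded and splits off, so we may assume that $\fg$ is semisimple, and also that $\fg_2\ne0$. Let $\fa\subset\fg_1$ be maximal abelian. Suppose a nonzero $Y\in\fg_2$ commutes with $\fa$. Then its centralizer is a proper graded subalgebra containing maximal abelian subspaces of both $\fg_1$ and $\fg_2$, and induction applies.

Otherwise $\fa$ is maximal abelian in $\fq=\fg_1\oplus\fg_2$. Consider the restricted roots $\nu$ of the symmetric pair $(\fg,\fg_0\oplus\fg_3)$, with root spaces $\fg^\C_\nu$, and put $\fq_\nu=\fq\cap(\fg^\C_\nu\oplus\fg^\C_{-\nu})$. The operators $(\ad A)^2$, $A\in\fa$, preserve $\fg_2$, so $\fg_2$ is the sum of the spaces $\fg_2\cap\fq_\nu$. Choose a root $\lambda$ of maximal length subject to $\fg_2\cap\fq_\lambda\ne0$. Take $0\ne Y=E+\bar E\in\fg_2\cap\fq_\lambda$, with $E\in\fg^\C_\lambda$, and let $A_\lambda\in\fa$ be dual to $\lambda$. Then $A_\lambda$, $Y$ and $[A_\lambda,Y]$ span a graded subalgebra $\fs_1\cong\fsu(2)$ which commutes with $\ker\lambda$. Let $\fg'$ be the centralizer of $\fs_1$.

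We claim that the centralizer of $Y$ in $\fg_2$ is $\R Y\oplus(\fg'\cap\fg_2)$. Let $W=\sum W_\nu\in\fg_2$ commute with $Y$, where $W_\nu\in\fg^\C_\nu$. Only roots with $|\nu|\le|\lambda|$ occur. Suppose $W_\nu\ne0$ and $\langle\nu,\lambda\rangle>0$. Then $[\bar E,W_\nu]\ne0$ by the representation theory of $\fs_1$. Since
$$[\bar E,W_\nu]+[E,W_{\nu-2\lambda}]=0,$$
we get $W_{\nu-2\lambda}\ne0$. Thus $|\nu|\le|\lambda|$ and $|2\lambda-\nu|\le|\lambda|$, which forces $\nu=\lambda$.

As $W$ is real, it follows that $W=W'+W''$, where $W'\in\fg_2\cap\fq_\lambda$ and $W''$ involves only roots orthogonal to $\lambda$. The weights of $[Y,W']$ are multiples of $\lambda$ and those of $[Y,W'']$ are not, so both brackets vanish. Hence $W''\in\fg'$. The abelian subspace $\ker\lambda\oplus\R Y$ of $\fq$ has the dimension of $\fa$ and is therefore maximal. Since $W'$ commutes with it, $W'\in\R Y$. This proves the claim.

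By induction there is a subalgebra $\fs'\subset\fg'$ of the required kind, containing maximal abelian subspaces $\fa_i'$ of $\fg'\cap\fg_i$ for $i=1,2$. By the claim, $\R Y\oplus\fa_2'$ is maximal abelian in $\fg_2$. Since $\dim\fa_1'\ge\dim\ker\lambda$, the space $\R A_\lambda\oplus\fa_1'$ is maximal abelian in $\fg_1$. Take $\fs=\fs_1\oplus\fs'$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Proposition \ref{bundle} it suffices to treat primitive actions. Since $H_0\subset J_-\cap J_+$, the group $H$ is finite by Lemma \ref{kernels}. Write $K^\pm_0=\exp\R X_\pm$. Then $H$ acts on $X_\pm$ by a character $\chi_\pm\colon H\to\set{\pm1}$, which is trivial on $H_\pm$. By \eqref{prim}, $\ker\chi_-\cap\ker\chi_+$ is central in $G$.

If $\chi_-=\chi_+$, then both characters are trivial on $H=H_-H_+$. So $H$ is central, and we can conjugate $K^\pm_0$ into one maximal torus. Then $G$ is a torus of dimension at most two, and Lemma \ref{pi1} gives the linear actions on $S^2$ and $S^3$. From now on assume $\chi_-\ne\chi_+$ and, after switching, $\chi_+\ne1$.

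\subsubsection*{The group}
If $\chi_-\ne1$, then $H$ acts on $\fg$ through $\Z_2\times\Z_2$. This gives a grading with $X_-\in\fg_1$ and $X_+\in\fg_2$, in which $\fg_0$ is the Lie algebra of $Z(H)$. If $\chi_-=1$, then $H$ acts through $\Z_2$, with eigenspaces $\fk\ni X_-$ and $\fp\ni X_+$. In this case we grade $\fg\oplus\fg$ by
$$\Delta\fk,\qquad\set{(X,-X):X\in\fk},\qquad\set{(X,-X):X\in\fp},\qquad\Delta\fp,$$
and project to the first summand after applying Lemma \ref{cayley}.

In either case we can conjugate $X_-$ and $X_+$ separately by $Z(H)_0$ into a subalgebra $\fs$ whose simple ideals are all $\fsu(2)$. By \eqref{prim} the subgroup with Lie algebra $\fs$ is dense, so $[\fg,\fg]=[\fs,\fs]$. Hence $G=(S^3)^r\times T^\epsilon$ with $r\ge1$. Here $\epsilon\le1$, because $\chi_+\ne1$ forces the central component of $X_+$ to vanish. If $\epsilon=1$, the central component of $X_-$ is nonzero, so $\chi_-=1$.

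\subsubsection*{The diagram}
The components of $X_-$ and $X_+$ in each $\fsu(2)$ are nonzero by \eqref{prim}, and they are orthogonal because $\chi_-\ne\chi_+$. After an automorphism they are $p_ti$ and $q_tj$, with $p_t,q_t>0$. If $\epsilon=1$, we pass to a finite cover of the circle factor so that $K^-_0$ projects isomorphically onto it. Now $K^\pm_0$ have the form shown in Table \ref{series}.

Let $h_\pm$ generate the cyclic group $H_\pm$. As $\chi_+(h_-)=-1$, each $S^3$ entry of $h_-$ is $\pm i$. If $\epsilon=0$, then $h_-$ has order 4. If $\epsilon=1$, then $h_-^4$ lies in the circle factor and acts trivially on $M$, so we may divide by it and again assume that $h_-$ has order 4. Thus we can take $h_-$ to be the point $\theta=\pi/2$, and all $p_t$ are odd.

Let $m$ be the order of $h_+$. If $\chi_-(h_+)=1$, the entries of $h_+$ are $\pm1$ and $m\le2$. Otherwise $\epsilon=0$ and the entries are $\pm j$, so $m=4$ and all $q_t$ are odd.

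Conversely, such data define a finite group $H$ which normalizes both circles. The manifold is simply connected by Lemma \ref{pi1}, since $H=H_-H_+$ and $K^-_0$ generates $\pi_1(G)$.

It remains to decide primitivity. We have $N(H)_0\subset Z(h_-)=T$, and $T$ centralizes $K^-_0$. So it is enough to check \eqref{prim} for $a=1$. The subalgebra generated by $X_\pm$ projects onto each $\fsu(2)$. By Goursat's lemma it is all of $\fg$, unless an isomorphism between two of these ideals takes $(p_si,q_sj)$ to $(p_ti,q_tj)$. Such an isomorphism exists exactly when $(p_s,q_s)=(p_t,q_t)$. \qed

\section{Classification up to Dimension Eleven}\label{eleven}

The reduction of a primitive action need not be primitive, so we must allow the fibers in Proposition \ref{bundle} to be reducible. We prove the following.

\begin{prop}\label{core}
Suppose that the action is primitive, and that either $n\le9$, or $n\le11$ and the action is nonreducible. Then it is a normal extension of a model.
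\end{prop}

This implies Theorem \ref{A}. A nonreducible normal extension of a model is itself a model. If the action is not primitive, then $L\ne G$ in Proposition \ref{bundle}. So $\dim G/L\ge2$, and Proposition \ref{core} applies to $F$.

We keep the hypotheses of Proposition \ref{core} and divide into cases according to the slice groups. Theorem \ref{B} settles the case $l_-=l_+=1$.

\subsection{Case 1: a simple factor $P$ of $P_+$ is normal in $G$}
We show that the action is isometric on a rank one symmetric space. A similar quotient construction appears in \cite[\S2]{Fr}.

Since $K^+=PH$, primitivity gives $G=PK^-$. Put $A=P\cap K^-$ and $H_P=P\cap H$. If $A$ is transitive on $S^{l_-}$, then $K^-=AH\subset K^+$. So $K^+=G$ and there is a fixed point.

Suppose that $A$ is not transitive. The commutator group $[A,P_-]\subset A\cap P_-$ is connected and normal in $P_-$. It must be trivial, since every nontrivial connected normal subgroup of $P_-$ is transitive. So $A$ commutes with a transitive group, and an element of $A$ with a fixed point on $S^{l_-}$ acts trivially. Thus $H_P=A\cap J_-$ is normal in $K^-$, and $\bar A=A/H_P$ acts freely on $S^{l_-}$.

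The group $\hat G=P\rtimes K^-$ acts on $S^{l_-}$ through $K^-$, and on $S^{l_+}=P/H_P$ by
$$(p,k)\cdot xH_P=pkxk^{-1}H_P.$$
The second action is linear. For $P$ and $H$ this is the slice representation. The connected group $P_-$ acts by conjugation with elements of $N_P(H_P)_0$. By the list of transitive actions on spheres, right translation by such an element is multiplication by a real, complex or quaternionic scalar.

So $\hat G$ acts linearly on the join $\Sigma=S^{l_-}*S^{l_+}$, with isotropy groups $H_P\rtimes K^-$, $P\rtimes H$ and $H_P\rtimes H$. The kernel $\set{(a^{-1},a):a\in A}$ of the multiplication map $\hat G\to G$ acts on $P/H_P$ by right translations. It therefore acts on $\Sigma$ through a free action of $\bar A$. The induced $G$ action on $\Sigma/\bar A$ has diagram $G\supset K^-,K^+\supset H$, so $M=\Sigma/\bar A$. Since $M$ is simply connected, $\bar A$ is connected. Hence $\bar A$ is trivial, or it is $S^1$ or $S^3$ acting by the Hopf action. We obtain a model of type (i).

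\smallskip
From now on \emph{no simple factor of $P_\pm$ is normal in $G$}. Each such factor then acts nontrivially on $\fm_\pm=\fg/\fk^\pm$, which has dimension $n-1-l_\pm$. The smallest nontrivial real representations give $n\ge12$ if $P_\pm$ acts on its sphere as $\SO(m)$ with $m\ge6$, $\SU(m)$ with $m\ge3$, $\Sp(m)$ with $m\ge2$, $\G_2$, $\Spin(7)$ or $\Spin(9)$. So either $\dim P_\pm\le3$, or $P_\pm$ acts as $\SO(4)$ or $\SO(5)$.

\subsection{Case 2: $P_+$ acts as $\SO(k)$, with $k=4$ or $5$}\label{case2}
We first show that $G=\Spin(k+1)\times G'$, with $P_+=\Spin(k)$ in the first factor. Let $K_t$ be the projection of $K^+_0$ to a simple factor $G_t$. Then
$$\sum_t\dim G_t/K_t\le\dim\fm_+\le11-k.$$
If a simple factor of $P_+$ projects nontrivially to two factors of $G$, then $\fm_+$ contains a copy of its adjoint representation.

For $k=5$ such a copy does not fit. So $P_+$ is a proper subgroup of a single $G_t$, and it is normal in $K_t$. By \eqref{list}, $G_t=\Spin(6)$.

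For $k=4$ we claim that $P_+$ projects trivially to every $S^3$ factor. In the nonreducible case this is clear, since otherwise the diagonal subgroup $H\cap P_+$ would project onto that factor. If $n\le9$, then $\dim\fm_+\le5$ and both factors of $P_+$ act nontrivially on $\fm_+$. So $\fm_+$ is the sum of the standard $\R^4$ and a trivial module. Each factor of $P_+$ then lies in a single $G_t$, as a proper subgroup, and the claim follows.

Whenever $P_+$ projects nontrivially to $G_t$, the group $K_t$ is therefore proper and $\dim G_t/K_t\ge4$. Hence there is only one such $t$, and $P_+$ is normal in $K_t$. By \eqref{list}, $G_t=\Spin(5)$ and $P_+=\Spin(4)$.

In both cases $H\cap P_+=\Spin(k-1)$. Since
$$\fso(k+1)=\fso(k-1)\oplus\fso(2)\oplus(\R^{k-1}\otimes\R^2),$$
the connected proper subgroups of $\Spin(k+1)$ containing $\Spin(k-1)$ are $\Spin(k-1)$, $\Spin(k-1)\Spin(2)$, and the $\Spin(2)$-conjugates of $\Spin(k)$.

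Suppose $l_-\ge2$. Then $K^+$ and $H$ are connected. Their projections to $\Spin(k+1)$ normalize $\Spin(k)$, and that of $H$ also normalizes $\Spin(k-1)$, so they are $\Spin(k)$ and $\Spin(k-1)$. In particular $\Spin(2)\subset Z(H)_0$. The projection of $K^-=P_-H$ is semisimple, so by \eqref{prim} it is all of $\Spin(k+1)$. Then $P_-$ projects onto $\Spin(k+1)$. This is impossible, because a slice group with a simple factor of rank at least two is a $\Spin(5)$ lying inside a $\Spin(6)$ factor.

So $l_-=1$, and $K^-$ is connected. Then $H=J_-$, so $J_+$ is finite by Lemma \ref{kernels}. Hence $K^+_0=P_+$ and $H_0=\Spin(k-1)$. The circle $P_-$ lies in $\Spin(2)\times G'$ and generates $G'$, so $G'=T^\epsilon$. As $-1\in H_0$, we may take $G=\SO(k+1)\times T^\epsilon$. Then $H=\SO(k-1)\times\Z_m$ with $\Z_m\subset P_-$, and $K^+=\SO(k)\cdot H$.

If $\epsilon=0$, then $P_-=\SO(2)$, and $m\le2$ because $H$ normalizes $\SO(k)$. These are the diagrams of the $\SO(k+1)$ actions on $\SO(k+2)/\SO(2)\SO(k)$, for $m=1$, and on $\CP^k$, for $m=2$.

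If $\epsilon=1$, then $P_-=\set{(z^d,z)}\subset\SO(2)\times S^1$, since $G/K^-$ is simply connected. We have $d\ne0$ by primitivity, and $m\mid2d$ because $H$ normalizes $\SO(k)$. After dividing by $H\cap(1\times S^1)$, either $m=1$, or $m=2$ and $d$ is odd. These are the diagrams of $B^{2k+1}_{2|d|}$ and $B^{2k+1}_{|d|}$, respectively \cite{GVWZ}.

\subsection{Case 3: $l_-=1$ and $\dim P_+=3$}
By Lemma \ref{kernels}, $H_0$ is a torus. The following lemma does not use primitivity.

\begin{lem}\label{axis}
Let $l_-=1$ and $\dim P_+=3$, and let $H_0$ be a torus. Then $K^-$ is a torus and $H$ centralizes a maximal torus $S$ of $P_+$. Without changing the action, we can move $K^-$ into any maximal torus of $Z(H)_0$ that contains $S$.
\end{lem}

\begin{proof}
The group $K^-=P_-H_0$ is connected and abelian. Since $H/H_0$ is cyclic, $H$ is topologically cyclic. It therefore acts on the Lie algebra of $P_+$ by rotations about a common axis. Finally $K^-\subset Z(H)_0$, and the maximal tori of $Z(H)_0$ are conjugate.
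\end{proof}

Choose such a torus. It contains $K^-$, and hence $H$. Each $h\in H$ acts on $P_+$ as conjugation by some $s\in S$. Then $s^{-1}h$ commutes with $P_+$ and with $K^-$, so it is central by \eqref{prim}. Thus $H\subset S\cdot Z(G)$.

Now choose the torus again, as a maximal torus $T$ of $G$ containing both $S$ and a maximal torus of $Z(P_+)_0$. This is allowed because $H\subset S\cdot Z(G)\subset T$. The maximal torus of $Z(P_+)_0$ commutes with $P_+$ and $K^-$, so it is central. Hence $P_+$ has finite centralizer in $G_{ss}$.

Let $T^\epsilon$ be a complement in the central torus to the projection of $H_0$. Since $\dim K^-/H=1$, we have $\epsilon\le1$. The subgroup $G_{ss}\times T^\epsilon$ has the same orbits as $G$, and we pass to it. Then $H_0\subset S$. By the sphere condition, either $H_0=S$, or $H$ is finite, $P_+\cong S^3$ and $H\cap P_+=1$.

It follows that $\dim G\le11$, with $\dim G\le10$ if $H$ is finite. So $G_{ss}$ is $(S^3)^r$, $\SU(3)$, $\Sp(2)$ or $\SU(3)\times S^3$. In these groups the only three dimensional subgroup with finite centralizer is the principal one. If $H$ is finite, then $\SU(3)$ is excluded because $R\cong\SO(3)$. By Lemma \ref{pi1}, $M$ is simply connected if and only if $K^-\to T^\epsilon$ is onto with connected kernel. We obtain the series $\cB$ and $\cC$.

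\subsection{Case 4: $\dim P_-=\dim P_+=3$}
Here $K^\pm$ are connected and $H$ is a torus of dimension at most two. Let $H'$ be the projection of $H$ to $G_{ss}$. For $a\in Z(H')\cap G_{ss}$, the closed subgroup generated by $P_-$ and $aP_+a^{-1}$ is normalized by $H$, and together with $H$ it generates $G$. It is therefore normal with abelian quotient, and so
\begin{equation}\label{gen}
P_-\text{ and }aP_+a^{-1}\text{ generate a dense subgroup of }G_{ss}\text{ for all }a\in Z(H')\cap G_{ss}.
\end{equation}
In particular $G=G_{ss}H$. So the action is a normal extension of the one with diagram
$$G_{ss}\ \supset\ P_-H_1,\ P_+H_1\ \supset\ H_1=H\cap G_{ss}.$$
By Lemma \ref{pi1}, $H_1$ is a subtorus of $H'$. If $n\ge10$, then $G=G_{ss}$ and $H=H'=H_1$. Since $\dim G_{ss}=n-1+\dim H_1\le12$, there are four possibilities for $G_{ss}$.

\subsubsection*{Case 4a: $G_{ss}=(S^3)^r$}
The group $P_\pm$ is diagonally embedded in the factors from some index set $I_\pm$. We have $|I_\pm|\ge2$, because $P_\pm$ is not normal. By \eqref{gen}, the sets $I_\pm$ cover all indices, and each has at most one element outside the other.

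Suppose that they have two indices in common. The projections of $P_\pm$ to these two factors are graphs of isomorphisms, and both graphs contain the projection of $H'$. If that projection is trivial, the graphs are conjugate under the two factors. If it is a circle, they are conjugate under the maximal torus containing it. Both alternatives contradict \eqref{gen}.

Hence $r=3$, and we can take $P_-=\Delta S^3\times1$ and $P_+=1\times\Delta S^3$. The torus $H_1$ normalizes both, so it is $1$ or $(1,1,1)$.

\subsubsection*{Case 4b: $G_{ss}=\SU(3)$}
By Lemma \ref{position} and \eqref{gen}, we may assume that $P_\pm$ are distinct root subgroups, or that $P_+=R$ and $P_-$ is a root subgroup.

In the second case the sphere condition gives $H_1=(1,0,-1)$. The Weyl element of $R$ exchanges $U_{12}$ and $U_{23}$, so $P_-$ is $U_{12}$ or $U_{13}$.

In the first case take $(P_-,P_+)=(U_{12},U_{23})$. Then $H_1$ is $1$, $T$, or a circle $(a,b,c)$. For a circle the sphere condition reads $|a|,|c|\le1$. Up to exchanging the first and third coordinates, this leaves $(1,0,-1)$, $(1,-1,0)$ and $(1,-2,1)$.

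\subsubsection*{Case 4c: $G_{ss}=\Sp(2)$}
Here $H_1=H'$, since either $n\ge10$ or $H_1=T$. For a circle $H_1=(p,q)$, the sphere conditions for $V_1$, $V_2$, $V_+$ and $V_-$ are
$$|q|\le1,\qquad|p|\le1,\qquad|p-q|\le1,\qquad|p+q|\le1.$$
By Lemma \ref{position} and \eqref{gen}, at most one of $P_\pm$ is principal. If $P_+=R$, then either $H_1=1$ and $P_-$ is conjugate to $V_1$ or $V_+$, or $H_1=(3,1)$ and $P_-=V_1$.

Otherwise $P_\pm$ are root subgroups that generate $\Sp(2)$. Up to the Weyl group and switching, they are $(V_-,V_+)$ or $(V_1,V_+)$. For the first pair, $H_1$ is $T$, $1$, $(1,0)$ or $(0,1)$. In the last three cases $V_-$ and $V_+$ are conjugate under $Z(H_1)$, which contradicts \eqref{gen}.

For the second pair, $H_1$ is $T$, $(1,0)$, $(0,1)$, $(2,1)$, $(1,1)$ or $1$. In the last two cases Lemma \ref{position} lets us conjugate $V_+$ to $\Delta\Sp(1)$. Then both slice groups lie in $\Sp(1)^2$, which again contradicts \eqref{gen}.

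\subsubsection*{Case 4d: $G_{ss}=\SU(3)\times S^3$}
Here $n\ge10$, so $G=G_{ss}$ and $\dim H\in\set{1,2}$. Let a bar denote projection to $\SU(3)$. Neither $\bar P_\pm$ is trivial, because $P_\pm$ is not normal. So $P_\pm$ either lies in $\SU(3)$ or is the graph of a homomorphism $S^3\to\SU(3)$. By \eqref{gen}, at least one of them is a graph, and $\bar P_\pm$ are not conjugate under $Z(\bar H)$. In particular they are not both principal.

If $\bar P_\pm$ is principal, then $P_\pm$ is a graph. For otherwise $P_\pm\cong\SO(3)$, so $H$ contains a conjugate of the circle $(1,0,-1;0)$. This circle normalizes the other slice group, which is a graph, and acts trivially on its projection to $S^3$. So it centralizes that graph, although its centralizer in $\SU(3)$ is a torus.

Note also that a graph over $U_{st}$ can be normalized by $H\subset T$ only if $H$ rotates the Lie algebras of $U_{st}$ and of $S^3$ with the same weight, up to sign. If this weight is nonzero, the graph is unique up to conjugation by $T$.

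Suppose first that $P_+=\hat R$. Then $H=(2,0,-2;1)$. Using Lemma \ref{position} and the Weyl element of $\hat R$, we may assume that $\bar P_-$ is $U_{12}$ or $U_{13}$. The weights of $H$ on $U_{12}$, $U_{13}$ and $S^3$ are $2$, $4$ and $2$. So $P_-$ is $U_{12}$, $U_{13}$ or $\hat U_{12}$. Each of these meets $H$ trivially.

If neither $\bar P_\pm$ is principal, we may assume $P_+=\hat U_{12}$. We may also assume that $H$ lies in the maximal torus $\hat T$ of $N(P_+)_0$ and, as before, that $\bar P_-=U_{23}$. Either $H=\hat T$, or
$$H=(m+t,\,t-m,\,-2t;\,m)\qquad\text{with }\gcd(m,t)=1,\ t\ge0.$$
The sphere condition for $P_+$ is $t\le1$. The value $(m,t)=(-3,1)$ is excluded, since then $Z(\bar H)\supset U_{13}$ conjugates $U_{12}$ to $U_{23}$.

If $P_-=U_{23}$, then $P_-\cap\hat T=1$ and there is no further condition. If $P_-$ is a graph, comparing weights shows that $H\ne\hat T$ and $3t-m=\pm2m$. So $(m,t)=(1,1)$ and $P_-=\hat U_{23}$, which meets $H$ trivially.

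\smallskip
Cases 4a--4d give exactly the entries of Table \ref{conn}. They all satisfy the sphere condition and are simply connected by Lemma \ref{pi1}. This completes the proof of Proposition \ref{core}, and hence of Theorem \ref{A}. \qed

\begin{rem*}
The unstarred entries of Table \ref{conn} are indeed primitive. For $(S^3)^3$, any conjugates of $P_\pm$ generate a group which projects onto each pair of factors. For $\Sp(2)$, the group $K^+$ is maximal and contains no $N(H)_0$-conjugate of $P_-$. In the remaining cases the projections of $P_\pm$ to $\SU(3)$ are not conjugate under $Z(H)$, and two distinct three dimensional simple subgroups generate $\SU(3)$.
\end{rem*}

\section{Classification in Dimension Eight}\label{dim8}

We now prove Theorem \ref{C}. Let $n=8$, and let $G=G_{ss}\times T^k$ act nonreducibly. Since $H_0\subset G_{ss}$ and the projections of $K^\pm_0$ generate $T^k$, at least $k$ of the numbers $l_\pm$ equal 1. Put $N=N(H_0)_0$. If $l_\pm=1$, then $K^\pm_0/H_0$ is a circle in $N/H_0$.

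We will often use the following observation. If $G=G_1\times G_2$, and $K^-_0$, $K^+_0$ and $H_0$ are products with the same second factor $J\ne G_2$, then the action is a product action. Indeed, $H=H_-H_+$ then splits in the same way.

The projections $H_t$ of $H_0$ to the simple factors $G_t$ are proper subgroups, and
$$\sum_t\dim G_t/H_t\le\dim G_{ss}/H_0=7-k.$$
Each term is at least 2, and at least 4 unless $G_t=S^3$. Together with \eqref{list}, this leaves the following pairs $(G_{ss},H_0)$.

\begin{itemize}
\item[$k=2$:] $((S^3)^2,S^1)$, $(\SU(3),\SU(2))$, $(\SU(3),\SO(3))$ and $(\SU(4),\Sp(2))$.
\item[$k=1$:] $((S^3)^2,1)$, and pairs in which $H_0$ has maximal rank.
\item[$k=0$:] $((S^3)^3,T^2)$; $(\SU(3),S^1)$; $\Sp(2)$ with $H_0=V_1$, $V_+$ or $R$; $(\SU(4),\SU(3))$; $(\Spin(7),\G_2)$; $(\Spin(8),\Spin(7))$; and $G_1\times S^3$. In the last case, either $(G_1,H_0)$ is $(\SU(3),\SO(3)\times S^1)$, $(\Sp(2),\Sp(1)^2\times1)$ or $(\SU(4),\Sp(2)\times S^1)$, or $G_1=\SU(3)$ and $H_0$ has codimension one in $\U(2)\times S^1$.
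\end{itemize}

\subsection{The case $k=2$}
Here $l_\pm=1$, so $K^\pm\subset N$. If $H_0$ is $\SO(3)$, $\Sp(2)$, or a circle in one $S^3$ factor, we get a product action. Otherwise $N/H_0$ is a 3-torus.

Suppose, more generally, that both $K^\pm/H_0$ lie in a torus of $N/H_0$ with lattice $\Lambda$. Let $v_\pm$ generate the preimage of $H/H_0$ in the Lie algebra of $K^\pm_0/H_0$. By Lemma \ref{pi1}, $\pi_1(M)$ is the quotient of $\pi_1(G/H_0)=\Z^k$ by the image of $\Lambda\cap(\Z v_-+\Z v_+)$. This gives $N^8_A$.

\subsection{The case $k=1$}
We may assume $l_-=1$.

Suppose that $H_0$ has maximal rank in $G_{ss}$. Then $K^-_0=N=H_0\times S^1$. By Lemma \ref{pi1}, $H\subset N$, so after dividing by the ineffective kernel we have $H=H_0$. If $l_+=1$, the action is a product. Otherwise $K^+\subset G_{ss}$. Both $K^+$ and $H$ split along the simple factors, and they differ in only one of them. We get a product action if $G_{ss}$ is not simple, and a sum action if $K^+=G_{ss}$. By \eqref{list}, only $N^8_D$ and $N^8_E$ remain.

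Now let $G=(S^3)^2\times S^1$, with $H$ finite. If $l_+\ge2$, we may assume that $P_+$ is $S^3\times1\times1$ or $\Delta S^3\times1$. By Lemmas \ref{axis} and \ref{pi1}, we can take $K^-=\set{(z^p,z^q,z)}$. The first choice of $P_+$ gives $N^8_B$. For the second, $H\subset T\cap N(P_+)=S\cdot Z(G)$, and the diagram is in $\cC$.

If $l_+=1$, apply Theorem \ref{B}. If $L$ is a torus we get $N^8_A$, and if $L=G$ we get a member of $\cA$. Otherwise $L$ is locally $S^3\times S^1$, since it projects onto $S^1$. As $G/L$ is simply connected, up to automorphism $L$ is $\set{(g,z^b,z)}$ or $\set{(g,g,z)}$. Then $G/L=S^3$, so $\Gamma=1$. This is $N^8_C$.

\subsection{The case $k=0$}
Actions with a fixed point are isometric actions on symmetric spaces, so we assume $K^\pm\ne G$. This removes the three pairs in which $H_0$ is maximal, namely $(\Sp(2),R)$, $(\Spin(7),\G_2)$ and $(\Spin(8),\Spin(7))$.

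If $N/H_0$ is a circle, then $l_\pm=1$ means $K^\pm_0=N$. In this situation Lemma \ref{pi1} shows that $H$ is the kernel of a character of $N$, which is connected if both $l_\pm\ge2$.

\subsubsection*{The group $(S^3)^3$}
If $H_0=T^2\times1$ up to permutation, then each $K^\pm_0$ differs from $H_0$ in only one factor, and the action is a product. Otherwise $N=T$ and $H=\ker(z_1^{a_1}z_2^{a_2}z_3^{a_3})$.

A semisimple slice group is either a factor $S^3_t$, or is diagonal in two factors. For $S^3_t$ the sphere condition is $|a_t|\le1$. So if no diagonal occurs, we get $N^8_F$. If $P_+=\Delta S^3\times1$, then $H_0=\Delta S^1\times S^1$. The action is then a product unless $P_-$ is the third factor, which gives $N^8_G$.

\subsubsection*{The group $\SU(3)$}
Suppose $l_\pm\ge2$. If $P_\pm$ are not conjugate under $Z(H)$, the argument of Case 4b gives an entry of Table \ref{conn}. If they are, we may take $K^-=K^+$ and get $N^8_H$ or $N^8_I$.

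Suppose $l_-=1<l_+$. By Lemma \ref{axis} we may assume that $K^-=T$ and that $P_+$ is $U_{12}$ or $R$. This gives $N^8_H$ or a member of $\cB$.

Suppose $l_\pm=1$. The group $L$ of Proposition \ref{bundle} lies between $H_0$ and $N$, and $N$ is $T$ or $\U(2)$. If $L$ is a torus, then $K^\pm=T$ and we get $N^8_H$. Otherwise $L=\U(2)$ acts through $L/H_0=\SO(3)$. By Theorem \ref{B}, $F$ is a four dimensional member of $\cA$, which is $S^4$ or $\CP^2$ with its $\SO(3)$ action \cite[\S1]{Ho}. The center of $\hat L$ acts trivially on $F$, so $\Gamma=1$. This is $N^8_J$.

\subsubsection*{The groups $\Sp(2)$ and $\SU(4)$}
If $H_0=V_1$, then $K^\pm\subset\Sp(1)^2$ by \eqref{list}. So $M$ is a bundle over $S^4$, and its fiber is simply connected because $\pi_2(S^4)=0$. This is $N^8_K$.

If $H_0=V_+$, we pass to $\SO(5)$, where $H_0=\SO(3)$. As in Section \ref{case2}, each $K^\pm_0$ is $\SO(3)\SO(2)$ or an $\SO(2)$-conjugate of $\SO(4)$. If they are of the same kind, we get $N^8_L$ or $N^8_M$. If not, we get the actions on $\CP^4$ and on the Grassmannian found there.

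For $\SU(4)$ we must have $K^\pm_0=\U(3)$, which gives $N^8_N$.

\subsubsection*{The groups $G_1\times S^3$}
Suppose first that $H_0=H_1\times H_2$, with $H_1$ maximal among the connected subgroups of $G_1$. Then each $K^\pm_0$ is either $G_1\times H_2$ or of the form $H_1\times K_2$. If both are of the same form, the action is a product. Otherwise $G_1/H_1$ is a sphere. We get a sum action if $K_2=S^3$, and $N^8_O$ if $K_2=S^1$.

In the only remaining case, $G_1=\SU(3)$, $N=\U(2)\times S^1$ and $H=\ker(\det^az^b)$. A simple slice group is normalized by $\SU(2)\subset H_0$ and is not contained in $H_0$. So it is one of the two factors of $G$. Its quotient by its intersection with $H$ is a sphere exactly when $|b|\le1$, for $S^3$, and when $|a|=1$, for $\SU(3)$. This gives $N^8_P$.

\smallskip
Conversely, all entries of Table \ref{eight} are simply connected, by Lemma \ref{pi1} and Proposition \ref{bundle}. This proves Theorem \ref{C}. \qed

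\section{Higher dimensions}\label{higher}

The restriction on the slice groups found in Section \ref{eleven} fails in dimension 12. There $\G_2$ acts on $\CP^6$ with a slice group $\SU(3)$ which is not normal. Moreover, there is no analogue of Theorem \ref{B} with only polynomially many entries per dimension when the singular orbits have codimension four. Let $p(s)$ be the number of partitions of $s$.

\begin{prop}
Let $s\ge1$ and $m=2s+4$. In dimension $m^2$ there are at least $p(s)$ inequivalent primitive nonreducible actions of $\SU(m)$ on compact simply connected manifolds with $K^\pm\cong S^3$ and $H=1$.
\end{prop}

\begin{proof}
Let $W_d$ be the irreducible representation of $S^3$ of dimension $d$. For a partition $(\mu_1,\dots,\mu_u)$ of $s$, embed $K^-$ in $\SU(m)$ by $W_m$, and $K^+$ by
$$W_1\oplus W_3\oplus W_{2\mu_1}\oplus\dots\oplus W_{2\mu_u}.$$
Both representations are faithful. So with $H=1$ we get a simply connected manifold of dimension $m^2$.

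By Dynkin's classification \cite{Dy}, a proper closed connected subgroup of $\SU(m)$ containing $K^-$ is $K^-$ itself or a conjugate of $\Sp(m/2)$, since $m$ is even. Both preserve a nondegenerate skew form. No conjugate of $K^+$ does, because $W_1$ occurs exactly once. So \eqref{prim} holds. Finally, the partition is determined by the conjugacy class of $K^+$, and this class is preserved by the automorphisms of $\SU(m)$.
\end{proof}

\end{document}
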